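\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Zeros of combinations of Euler products: a short proof]{A short proof of Righetti's theorem on zeros of combinations of Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Righetti proved that a non-monomial polynomial in pairwise orthogonal Euler products, with $p$-finite Dirichlet series as coefficients, has $\gg T$ zeros up to height $T$ in every vertical strip contained in $1<\sigma<1+\eta$, for some $\eta>0$. We give a short proof under the same hypotheses on the Euler products. One explicit perturbation of a random completely multiplicative function, followed by a winding number argument in the plane, replaces the densities of sets of primes, the matrix decompositions and the fixed point arguments of the original proof. The coefficients no longer have to be $p$-finite: they may be any Dirichlet series absolutely convergent for $\sigma\geq1$.
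\end{abstract}

\maketitle

\section{Introduction}

An Euler product has no zeros where it converges absolutely, but a sum of Euler products may have many. The first examples are due to Davenport and Heilbronn \cite{DH}, who showed in 1936 that the Hurwitz zeta function with rational parameter in $(0,1)$, other than $\frac12$, vanishes infinitely often for $\sigma>1$. Here and below $s=\sigma+it$.

Their method rests on an idea of Bohr. Let $\Omega$ be the group of completely multiplicative functions $\varphi:\N\to\C$ of modulus one. It is a product of circles, one for each prime, and we give it the product topology and the Haar probability measure. The \emph{twist} of a Dirichlet series $G(s)=\sum_n c(n)n^{-s}$ by $\varphi\in\Omega$ is
\[
G^\varphi(s)=\sum_{n=1}^\infty\frac{c(n)\varphi(n)}{n^s}.
\]
In the half-plane of absolute convergence, one zero of one twist produces infinitely many zeros of $G$ with nearly the same real part (Lemma \ref{lem:bohr} below). So the problem is to construct a twist which vanishes.

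Saias and Weingartner \cite{SW} did this for linear combinations of Dirichlet $L$-functions. They divided the primes into finitely many classes, solved exactly a system involving only the terms at the primes, and recovered the higher prime powers by Brouwer's fixed point theorem. Booker and Thorne \cite{BT} extended the method to polynomials in automorphic $L$-functions satisfying the Ramanujan conjecture. To solve the system they used arithmetic progressions and a decomposition theorem for matrices in a compact subset of $\mathrm{GL}_N(\C)$. Righetti \cite{R} replaced the progressions by inductively constructed sets of primes of controlled Dirichlet density, and so reached the axiomatic setting recalled below.

Later Andersson \cite{A} obtained the zeros of linear combinations in another way, from a joint universality theorem. He does not need bounded coefficients, but he needs information on every range of primes $x\leq p<x^{1+\xi}$, which Righetti's axioms do not provide. Recently Li \cite{Li}, working on the Thue--Morse Dirichlet series, used the maximum modulus principle to turn a vanishing twist with $|\varphi(p)|\leq1$ into one with $|\varphi(p)|=1$. That argument does not prescribe the real part of the zero.

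The aim of this paper is to prove Righetti's theorem in full without dividing the primes into classes and without solving any system exactly. Following \cite{R}, let $\cE$ be a class of functions with these properties, for all $F,H\in\cE$.
\begin{enumerate}[(E1),leftmargin=.45in]
\item $F(s)=\sum_{n\geq1}a_F(n)n^{-s}$, and the series converges absolutely for $\sigma>1$.
\item $\log F(s)=\sum_p\sum_{k\geq1}b_F(p^k)p^{-ks}$, and the series converges absolutely for $\sigma>1$.
\item The numbers $a_F(p)$, $p$ prime, are bounded.
\item $\sum_p\sum_{k\geq2}|b_F(p^k)|p^{-k}<\infty$.
\item There is a constant $m_{F,H}\in\C$, with $m_{F,F}>0$, such that
\[
\sum_{p\leq x}\frac{a_F(p)\overline{a_H(p)}}{p}=(m_{F,H}+o(1))\log\log x\qquad(x\to\infty).
\]
\end{enumerate}
The functions $F$ and $H$ are called \emph{orthogonal} if $m_{F,H}=0$. Our main tool says that an arbitrarily small change of a typical twist moves the values of orthogonal Euler products, near $s=1$, close to any prescribed non-zero values.

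\begin{proposition}\label{prop:main}
Let $F_1,\ldots,F_N\in\cE$ be pairwise orthogonal. For almost every $\omega\in\Omega$ there are continuous maps $\C^N\to\Omega$, $w\mapsto\varphi_{\sigma,w}$, one for each $\sigma\in(1,2)$, such that
\begin{enumerate}[a),leftmargin=.35in]
\item $\sup_p|\varphi_{\sigma,w}(p)-\omega(p)|\to0$,
\item $(\log F_j)^{\varphi_{\sigma,w}}(\sigma)\to w_j$ for $j=1,\ldots,N$,
\end{enumerate}
as $\sigma\to1^+$, uniformly for $w$ in bounded subsets of $\C^N$.
\end{proposition}

The maps are given by a single formula, \eqref{eq:phi} below. Let $\cA$ be the ring of Dirichlet series absolutely convergent for $\sigma\geq1$. From Proposition \ref{prop:main} we deduce the following.

\begin{theorem}\label{thm:main}
Let $N\geq1$, let $F_1,\ldots,F_N\in\cE$ be pairwise orthogonal, and let $P\in\cA[X_1,\ldots,X_N]$ have at least two non-zero terms. Put $G(s)=P(F_1(s),\ldots,F_N(s))$. Then there is $\eta>0$ such that, whenever $1<\sigma_1<\sigma_2\leq1+\eta$,
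\[
\#\{s\mid G(s)=0,\ \sigma_1<\sigma<\sigma_2,\ A<t<A+T\}\gg T
\]
for all $A\in\R$ and all $T\geq T_0$. Neither $T_0$ nor the implied constant depends on $A$. In particular, $G$ has infinitely many zeros for $\sigma>1$.
\end{theorem}

The main theorem of \cite{R} is the case in which the coefficients of $P$ are \emph{$p$-finite}, that is, supported on the integers composed of a finite set of primes. This restriction allows the twist to be held fixed at the primes which occur in the coefficients. Part a) of Proposition \ref{prop:main} makes it unnecessary, since a small change of the twist hardly affects an element of $\cA$. The same observation disposes of the higher prime powers in $\log F_j$.

\begin{remark}
Several ingredients have precedents. The reduction to twists is classical. Random phases are used to keep sums over primes bounded in \cite{R} and \cite{A}, and in averaged form in \cite{BT}. Weights proportional to the conjugates of the coefficients appear in \cite{A}, where they are afterwards rounded to numbers of modulus one. Restricting to a complex line in order to follow a zero is the device of \cite[Lemma 2.5]{BT}. What we believe to be new is the perturbation \eqref{eq:phi}. It has modulus one from the start and depends continuously on $w$, and for this reason approximate values are enough to give an exact zero.
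\end{remark}

Section \ref{sec:twists} contains standard facts on Dirichlet series. Proposition \ref{prop:main} is proved in Section \ref{sec:prop} and Theorem \ref{thm:main} in Section \ref{sec:thm}. No result of the papers discussed above is used.

\subsection{Applications}

The axioms being unchanged, the applications given in \cite{R} remain valid, now with coefficients in $\cA$. They concern Artin $L$-functions, automorphic $L$-functions under the Ramanujan conjecture, and elements of the Selberg class with polynomial Euler product under Selberg's orthonormality conjecture. The larger ring of coefficients also gives the following.

\begin{corollary}
If $F\in\cE$ and $M\geq2$, then the conclusion of Theorem \ref{thm:main} holds for $G(s)=F(s)+F(2s)+\cdots+F(Ms)$.
\end{corollary}

\begin{proof}
The series $D(s)=F(2s)+\cdots+F(Ms)$ lies in $\cA$ and has constant term $M-1\neq0$. Take $P=X_1+D$.
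\end{proof}

These sums were studied by Pa\'nkowski and Righetti, under somewhat different hypotheses on $F$. In the preprint \cite{PR} they find infinitely many zeros for $\sigma>1$ when $M=2$, when $M$ is large, or when $|a_F(n)|\leq n^{1/4}$. Their argument needs $\log D$ to be bounded for $\sigma\geq1$, and they show that this fails for $M=3$ and $F=\zeta^k$, $k\geq9$. The corollary includes these cases.

\section{Twists of Dirichlet series}\label{sec:twists}

For $\tau\in\R$ let $\chi_\tau(n)=n^{-i\tau}$, so that $G^{\chi_\tau}(s)=G(s+i\tau)$. The numbers $\log p$ are linearly independent over $\Q$. Hence, by Kronecker's theorem \cite[Chapter 7]{Ap}, the $\chi_\tau$ are dense in the compact group $\Omega$.

If $G$ converges absolutely for $\sigma\geq\sigma_0$, then $G^\varphi(s)$ is jointly continuous in $(s,\varphi)$ on $\{\sigma\geq\sigma_0\}\times\Omega$, by uniform convergence. We shall use two consequences of this. First, for $D\in\cA$ and $\omega\in\Omega$,
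\begin{equation}\label{eq:stable}
D^\varphi(\sigma)\to D^\omega(1)\qquad\text{as }\sigma\to1^+\text{ and }\sup_p|\varphi(p)-\omega(p)|\to0.
\end{equation}
Second, for series absolutely convergent for $\sigma>1$, twisting commutes with sums, products and exponentials. Indeed, the identities in question hold for $\varphi=\chi_\tau$, and both sides are continuous in $\varphi$.

The next lemma is the form of Bohr's principle that we need. It is well known (compare \cite[Chapter 8]{Ap} and \cite[Lemma 6]{Li}), and we include the usual proof.

\begin{lemma}\label{lem:bohr}
Let $G$ be a Dirichlet series absolutely convergent for $\sigma>1$, and let $1<\sigma_1<\sigma_0<\sigma_2$. Suppose that $G^\varphi(\sigma_0)=0$ for some $\varphi\in\Omega$. Then there is $\ell>0$ such that, for all $A\in\R$ and $T>0$, the function $G$ has at least $\lfloor T/\ell\rfloor$ distinct zeros with $\sigma_1<\sigma<\sigma_2$ and $A<t<A+T$.
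\end{lemma}

\begin{proof}
We may assume that $G$, and hence $G^\varphi$, is not identically zero. Choose a circle $C$ with centre $\sigma_0$ and radius less than $1$, contained in the strip $\sigma_1<\sigma<\sigma_2$, on which $G^\varphi\neq0$. The set
\[
U=\{\psi\in\Omega\mid |G^\psi-G^\varphi|<|G^\varphi|\text{ on }C\}
\]
is open and contains $\varphi$. By density the sets $\chi_{-u}U$, $u\in\R$, cover $\Omega$, and by compactness those with $|u|\leq B$ already do so, for some $B$. Thus for every real $x$ there is $u$ with $|u|\leq B$ and $\chi_{x+u}\in U$. By Rouch\'e's theorem $G(s+i(x+u))$ vanishes inside $C$. So $G$ has a zero in the strip with $|t-x|<B+1$, and we may take $\ell=2B+2$.
\end{proof}

From now on, for $1<\sigma<2$, we write
\[
L=\log\frac1{\sigma-1}.
\]
Note that $\sum_pp^{-\sigma}\leq\log\zeta(\sigma)\leq L+\log2$. Partial summation puts (E5) in the following form.

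\begin{lemma}\label{lem:orth}
If $F,H\in\cE$, then $\sum_pa_F(p)\overline{a_H(p)}p^{-\sigma}=(m_{F,H}+o(1))L$ as $\sigma\to1^+$.
\end{lemma}

\begin{proof}
Let $S(x)$ be the sum in (E5) and let $\delta=\sigma-1$. Then
\[
\frac1L\sum_p\frac{a_F(p)\overline{a_H(p)}}{p^\sigma}
=\frac\delta L\int_1^\infty\frac{S(x)}{x^{1+\delta}}\,dx
=\int_0^\infty\frac{S(e^{v/\delta})}{L}\,e^{-v}\,dv.
\]
For fixed $v>0$ we have $\log\log e^{v/\delta}=L+\log v$, so $S(e^{v/\delta})/L\to m_{F,H}$. Also $S(x)\ll\log(2+\log x)$ for $x\geq1$, so $S(e^{v/\delta})/L\ll1+\log(2+v)$ once $L\geq1$. The lemma follows by dominated convergence.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

Write $a_j=a_{F_j}$ and $m_j=m_{F_j,F_j}$. Comparing the coefficients of $p^{-s}$ in $F_j=\exp(\log F_j)$ gives $b_{F_j}(p)=a_j(p)$. Hence, by (E4),
\begin{equation}\label{eq:split}
\log F_j(s)=\sum_p\frac{a_j(p)}{p^s}+R_j(s),\qquad R_j\in\cA.
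\end{equation}

We first choose $\omega$. By Kolmogorov's theorem, a series of independent random variables with mean zero and summable variances converges almost surely \cite[Theorem 22.6]{Bi}. Under Haar measure the $\omega(p)$ are independent and uniform on the circle, so by (E3) the theorem applies to the real and imaginary parts of each of the series
\[
\sum_p\frac{a_j(p)\omega(p)}{p},\qquad\sum_p\frac{a_j(p)a_k(p)\omega(p)^2}{p}\qquad(1\leq j,k\leq N).
\]
Thus all of them converge for almost every $\omega$, and we fix such an $\omega$. By Abel's theorem, a Dirichlet series which converges at $s=1$ tends to its value there as $\sigma\to1^+$ \cite[Theorem 1.1]{MV}. So there are $\lambda_1,\ldots,\lambda_N\in\C$ such that, as $\sigma\to1^+$,
\begin{equation}\label{eq:omega}
(\log F_j)^\omega(\sigma)\to\lambda_j,\qquad\sum_p\frac{a_j(p)a_k(p)\omega(p)^2}{p^\sigma}=O(1).
\end{equation}

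For $1<\sigma<2$ and $w\in\C^N$ we now define $\varphi=\varphi_{\sigma,w}$ at the primes by
\begin{equation}\label{eq:phi}
\varphi(p)=\omega(p)\exp\bigl(c_p\,\overline{\omega(p)}-\overline{c_p}\,\omega(p)\bigr),
\qquad\text{where}\quad
c_p=\frac1L\sum_{k=1}^N\frac{w_k-\lambda_k}{m_k}\,\overline{a_k(p)}.
\end{equation}
The exponent is purely imaginary, so $\varphi\in\Omega$. Each $\varphi(p)$ is continuous in $w$, so $w\mapsto\varphi_{\sigma,w}$ is continuous.

Let $w$ range over a bounded set and let $\sigma\to1^+$. All the estimates below are uniform in $w$ and $p$. By (E3) we have $c_p=O(1/L)$, and expanding the exponential gives
\begin{equation}\label{eq:taylor}
\varphi(p)-\omega(p)=c_p-\overline{c_p}\,\omega(p)^2+O(L^{-2}).
\end{equation}
This proves a). For b), multiply \eqref{eq:taylor} by $a_j(p)p^{-\sigma}$ and sum over $p$. By Lemma \ref{lem:orth} and orthogonality, the first term on the right contributes
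\[
\sum_{k=1}^N\frac{w_k-\lambda_k}{m_kL}\sum_p\frac{a_j(p)\overline{a_k(p)}}{p^\sigma}=w_j-\lambda_j+o(1).
\]
By \eqref{eq:omega}, the second contributes
\[
-\sum_{k=1}^N\frac{\overline{w_k-\lambda_k}}{m_kL}\sum_p\frac{a_j(p)a_k(p)\omega(p)^2}{p^\sigma}=O(1/L).
\]
The error term contributes $O(L^{-2}\sum_pp^{-\sigma})=O(1/L)$. Finally, $R_j^\varphi(\sigma)-R_j^\omega(\sigma)\to0$ by a) and \eqref{eq:stable}. Therefore \eqref{eq:split} and \eqref{eq:omega} give
\[
(\log F_j)^\varphi(\sigma)=(\log F_j)^\omega(\sigma)+w_j-\lambda_j+o(1)=w_j+o(1),
\]
which is b).\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Write $P=\sum_{\alpha\in I}D_\alpha X_1^{\alpha_1}\cdots X_N^{\alpha_N}$, where $I\subset\Z_{\geq0}^N$ is finite, $|I|\geq2$, and each $D_\alpha\in\cA$ is non-zero. Then $G$ is a Dirichlet series absolutely convergent for $\sigma>1$, and for every $\varphi\in\Omega$
\begin{equation}\label{eq:G}
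G^\varphi(\sigma)=\sum_{\alpha\in I}D_\alpha^\varphi(\sigma)\exp\Bigl(\sum_{j=1}^N\alpha_j(\log F_j)^\varphi(\sigma)\Bigr).
\end{equation}
By Lemma \ref{lem:bohr}, applied with $\sigma_0=(\sigma_1+\sigma_2)/2$, it is enough to find $\eta>0$ such that for each $\sigma\in(1,1+\eta]$ some twist of $G$ vanishes at $\sigma$.

The product $D(s)=\prod_\alpha D_\alpha(s)=\sum_nc(n)n^{-s}$ is a non-zero element of $\cA$, and termwise integration gives $\int_\Omega D^\omega(1)\overline{\omega(n)}\,d\omega=c(n)/n$ for every $n$. Hence $D^\omega(1)=\prod_\alpha D_\alpha^\omega(1)$ is non-zero on a set of positive measure. We fix an $\omega$ in this set for which Proposition \ref{prop:main} holds.

Let $d=(1,b,\ldots,b^{N-1})$ with an integer $b>\deg P$, so that the integers $\alpha\cdot d$, $\alpha\in I$, are distinct. The polynomial in one variable
\[
q(X)=\sum_{\alpha\in I}D_\alpha^\omega(1)X^{\alpha\cdot d}
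\]
has at least two non-zero terms, so it has a non-zero root. Thus the entire function $g(z)=q(e^z)$ has a zero and is not identically zero. Choose a closed disc $\Delta$ centred at a zero of $g$, with $g\neq0$ on $\partial\Delta$. For $1<\sigma<2$ consider the continuous function
\[
g_\sigma(z)=G^{\varphi_{\sigma,zd}}(\sigma),\qquad z\in\Delta.
\]
By Proposition \ref{prop:main} and \eqref{eq:stable}, with $\varphi=\varphi_{\sigma,zd}$, the term of index $\alpha$ in \eqref{eq:G} tends to $D_\alpha^\omega(1)e^{(\alpha\cdot d)z}$ as $\sigma\to1^+$, uniformly on $\Delta$. That is, $g_\sigma\to g$ uniformly on $\Delta$. So there is $\eta\in(0,1)$ such that
\[
|g_\sigma-g|<|g|\quad\text{on }\partial\Delta,\qquad\text{for all }\sigma\in(1,1+\eta].
\]

For such $\sigma$, the loops $g_\sigma|_{\partial\Delta}$ and $g|_{\partial\Delta}$ are joined in $\C\setminus\{0\}$ by the linear homotopy. They therefore have the same winding number about $0$, which is positive by the argument principle applied to $g$. If $g_\sigma$ had no zero in $\Delta$, then shrinking $\partial\Delta$ to a point would show that this winding number is $0$. Hence $g_\sigma(z)=0$ for some $z\in\Delta$, and the twist of $G$ by $\varphi_{\sigma,zd}$ vanishes at $\sigma$.\qed

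\end{document}
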